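\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1.0in]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BL}{\mathrm{BL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{examples}{Examples}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[Norm resolvent convergence for quasidiscs]{Non-local boundary energy forms for quasidiscs: Norm resolvent convergence and rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

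\begin{abstract}
Creo, Hinz and Lancia proved generalized Mosco convergence for polygonal approximations of non-local energy forms on quasicircles. We show that the resolvents converge in operator norm, with an error bounded by a power of the mesh size. This holds for every quasicircle, for a larger range of orders and without a hypothesis on the measure of circles. For general approximating kernels we show that, up to small-scale terms, the resolvent error and a weak distance between the jump measures are bounded by powers of each other. The error bound extends to superpositions with Dirichlet integrals, where no uniformity of the polygonal domains is needed, and yields rates for eigenvalues and for Wentzell problems. We also show that on regular fractal curves the error decays no faster than a power, and that no single exponent works for all kernels.
\end{abstract}

\maketitle
\tableofcontents

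\section{Introduction}

This article is about the speed at which non-local energy forms on polygons approach a non-local energy form on a fractal curve. Creo, Hinz and Lancia, \cite{CHL}, introduced such approximations for quasicircles. They proved Mosco convergence along varying Hilbert spaces, \cite{KS,Mosco}, both for the boundary forms, \cite[Theorem 5.1]{CHL}, and for their superpositions with Dirichlet integrals, \cite[Theorem 8.1]{CHL}. Mosco convergence amounts to the strong convergence of resolvents. It provides no error bound and does not by itself imply that eigenvalues converge. We prove that in both situations the resolvents converge in operator norm at an algebraic rate, and we do so under fewer geometric hypotheses.

Approximations of jump forms on $d$-sets and metric measure spaces were studied, without rates, in \cite{CKK,Hinz}. For Robin problems on domains that are $(\varepsilon,\infty)$-uniform with a common $\varepsilon$, norm resolvent convergence was shown in \cite{HRT}, again without rates; see also \cite{ACH}. Quantitative results are known in other settings. They include the spectral stability of Neumann Laplacians, \cite{BD}, norm resolvent estimates for diffusions on finitely ramified fractals, \cite{PS}, and the periodic homogenization of stable-like operators in Euclidean space, \cite{CCKW,PSSZ}. Recently Oishi, \cite{Oishi}, bounded differences of semigroups and heat kernels of resistance forms by powers of a distance between the underlying measured resistance metric spaces. The forms considered here need not be resistance forms. In particular, the analogs of Douglas' integral, which are the central examples in \cite{CHL}, are not.

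To illustrate our results, let $\Gamma$ be the Koch snowflake curve, $d=\log4/\log3$, and let $\mu$ be the self-similar probability measure on $\Gamma$. Consider
\[\Q(\varphi)=\int_\Gamma\int_\Gamma\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^d\mu(B(x,|x-y|))}\,\mu(dx)\mu(dy).\]
The approximating form $\Q_n$ of \cite{CHL} lives on the $n$-th pre-fractal polygon with normalized arc length, and it uses the exponent $1$ instead of $d$ for jumps of length at most a constant times $3^{-n}$. If $R$ and $R_n$ are the resolvents and $U_n$ is the natural unitary map between the two $L^2$-spaces, then for large $n$ we obtain
\[c\,4^{-n}\leq \|U_nR_nU_n^\ast-R\|\leq C\,3^{-\gamma n}\]
with positive constants $c$, $C$ and $\gamma$.

Our main result is Theorem \ref{T:boundary}. For an arbitrary quasicircle it bounds the resolvent error by a power of $h_n+\delta_n$, where $h_n$ is the mesh size and $\delta_n$ is a bounded Lipschitz distance between weighted jump measures. It also contains a converse. Within a natural class it therefore characterizes the approximating kernels that lead to convergence, and those that lead to an algebraic rate. The kernels of \cite{CHL} are of the second kind, see Corollary \ref{C:boundary}. We need neither the restriction $\alpha>1/2$ on the order nor the hypothesis that circles centered on $\Gamma$ are null sets, \cite[Assumption 5.1]{CHL}. Theorem \ref{T:super} is the corresponding error bound for superpositions. It covers all admissible orders, whereas \cite{CHL} treats $\alpha=1$. It includes the gradients of solutions, and it dispenses with the common uniformity constant required in \cite[Assumption 7.1]{CHL}. Propositions \ref{P:lower} and \ref{P:square} show that a power of $h_n$ with a kernel dependent exponent is the best type of bound possible. The exponents we obtain are small, and we do not determine the optimal one for the Koch snowflake.

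The main analytic step is to show that the energy a solution carries at scales below $r$ decays like a power of $r$. In Euclidean space such a gain of differentiability for non-local equations is due to Kuusi, Mingione and Sire, \cite{KMS}; see also \cite{ABES}. We derive the version we need by applying Widman's hole-filling idea, \cite{Widman}, simultaneously to the length of jumps and to the distance from the boundary. The passage to error bounds follows the pattern of Strang's lemma, \cite{Strang}. The qualitative fact that, on a fixed Euclidean domain, weak convergence of kernels is equivalent to convergence of solutions is due to Bellido and Evgrafov, \cite{BE}. Our use of the boundary energy in place of extension operators is related to the role of Maz'ya's inequality in Robin problems on arbitrary domains, \cite{Daners}.

Sections \ref{S:Quasi}, \ref{S:Polygons} and \ref{S:Forms} introduce the curves, measures and forms. Section \ref{S:Decay} contains the decay estimate, Section \ref{S:Boundary} the main theorem and Section \ref{S:Lower} the lower bounds. Quasidiscs and superpositions are treated in Sections \ref{S:Discs} and \ref{S:Super}, and applications in Section \ref{S:Apps}.

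The symbols $\mathcal{L}^2$ and $\mathcal{H}^1$ stand for area and length, $B(z,r)$ is an open disc, and $\fint$ is a mean value. We put $\|w\|_{\BL}:=\sup|w|+\lip(w)$. For a closed form $\Q$ we write $\langle u,v\rangle_{\Q}:=\Q(u,v)+\langle u,v\rangle$, and $\|\cdot\|_{\Q}$ is the associated norm. The constants implicit in $\lesssim$ and $\asymp$ may depend on $\Gamma$, $\mu$, $\alpha$ and the constants in our assumptions, but never on $n$, on a scale or on the functions being estimated. Statements involving $n$ are meant for all large $n$.

\section{Quasicircles and measures}\label{S:Quasi}

We work in the setting of \cite{CHL}. Throughout, $\Gamma\subset\R^2$ is a quasicircle of diameter $D$, and $\Omega$ is the bounded domain it encloses. We fix $1\le d\le s<2$ and a Borel probability measure $\mu$ with support $\Gamma$ such that $V(z,r):=\mu(B(z,r))$ satisfies
\begin{equation}\label{E:doubling}
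(r'/r)^d\lesssim \frac{V(x,r')}{V(x,r)}\lesssim (r'/r)^s,\qquad x\in\Gamma,\quad 0<r\le r'\le D.
\end{equation}
Every quasicircle carries such a measure, see \cite[Theorem 1.2]{Rohde} and \cite[Examples 2.1]{CHL}. By compactness $V(x,D)\asymp1$. Hence $r^s\lesssim V(x,r)\lesssim r^d$ for $r\le D$, and these bounds and (\ref{E:doubling}) persist for radii up to any fixed multiple of $D$. We will often use that $V(x,r)\asymp V(y,r')$ if $x,y\in\Gamma$ and $|x-y|\lesssim r\asymp r'$.

Two classical properties of quasicircles will be needed, see \cite{Ahlfors} and \cite{JK} respectively.
\begin{enumerate}
\item[(Q1)] There is $c_\Gamma\geq 1$ such that any $x,y\in\Gamma$ are joined by a subarc of diameter at most $c_\Gamma|x-y|$.
\item[(Q2)] There is $K_0\ge2$ such that for $x\in\Gamma$ and $0<r\le D/K_0$ each of the sets $B(x,K_0r)\cap\Omega$ and $B(x,K_0r)\setminus\overline\Omega$ contains a disc of radius $2r$.
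\end{enumerate}

Let $\rho(z):=\dist(z,\Gamma)$ and $(\Gamma)_t:=\{\rho\le t\}$. By (\ref{E:doubling}), a $t$-separated subset of $\Gamma\cap B(x,2r)$ has $\lesssim(r/t)^s$ points. Therefore
\begin{equation}\label{E:tube}
\mathcal{L}^2((\Gamma)_t\cap B(x,r))\lesssim (t/r)^{2-s}r^2,\qquad x\in\Gamma,\quad 0<t\le r\lesssim D.
\end{equation}

A circle centered on $\Gamma$ may have positive measure, as the boundary of a half disc shows. On average, however, thin annuli are always small. For $x,y\in\Gamma$ and $t>0$ put
\[\Delta_t(x,y):=\mu\big(\{z:\ \big||z-x|-|y-x|\big|\le t\}\big).\]

\begin{lemma}\label{L:annuli}
We have $\int_\Gamma\int_\Gamma\Delta_t\,d\mu\,d\mu\lesssim t^{1/4}$.
\end{lemma}

\begin{proof}
We use a standard device from incidence geometry. By Cauchy--Schwarz in $(y,z)$, the square of the integral is at most the $\mu^{\otimes4}$-measure of the set of $(x,x',y,z)$ with
\[\big||z-x|-|y-x|\big|\le t\quad\text{and}\quad \big||z-x'|-|y-x'|\big|\le t.\]
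Fix $x\ne x'$ and $y$, and choose coordinates in which $x=0$ and $x'=(L,0)$, $L>0$. In both conditions the squared distances differ by at most $2Dt$. Subtraction gives $|z_1-y_1|\le2Dt/L$, and then $|z_2^2-y_2^2|\le6D^2t/L$. If $t\le L$, it follows that $z$ is within distance $\lesssim(t/L)^{1/2}$ of one of the points $(y_1,\pm y_2)$. Since $d\ge1$, the admissible $z$ form a set of measure $\lesssim(t/L)^{1/2}$; for $t>L$ this is trivial. Finally, $|x-x'|^{-1/2}$ is $\mu\otimes\mu$-integrable.
\end{proof}

\section{Polygonal approximations and transport maps}\label{S:Polygons}

\begin{assumption}\label{A:mesh}
There are $M>1$, positive numbers $h_n\to0$ and finite partitions $\mathcal{I}_n$ of $\Gamma$ into closed subarcs with disjoint interiors such that $h_n/M\le\diam a\le h_n$ for all $a\in\mathcal{I}_n$.
\end{assumption}

This is in force from now on. It is implied by \cite[Assumption 3.1]{CHL}, with $h_n=M\omega_1\cdots\omega_nD$ in the notation used there. In proofs we write $h$ for $h_n$.

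For $a\in\mathcal{I}_n$ let $e(a)$ be the segment between its endpoints $x_a$ and $y_a$. Following \cite{CHL}, set
\[\Gamma_n:=\bigcup_{a\in\mathcal{I}_n}e(a),\qquad \mu_n:=\sum_{a\in\mathcal{I}_n}\frac{\mu(a)}{\mathcal{H}^1(e(a))}\,\mathcal{H}^1|_{e(a)}.\]
For $x\in a$ let $a_x\subset a$ be the subarc from $x_a$ to $x$, and define
\[T_nx:=x_a+\frac{\mu(a_x)}{\mu(a)}(y_a-x_a).\]
Since $\mu$ has no atoms, $T_n:\Gamma\to\Gamma_n$ is a continuous surjection that transports $\mu|_a$ to the corresponding summand of $\mu_n$. Every point of $e(a)$ is within distance $h_n$ of every point of $a$. Thus
\begin{equation}\label{E:transport}
\mu_n=\mu\circ T_n^{-1}\quad\text{and}\quad |T_nx-x|\le h_n,\quad x\in\Gamma.
\end{equation}
The map $U_nv:=v\circ T_n$ is an isometry from $L^2(\Gamma_n,\mu_n)$ into $L^2(\Gamma,\mu)$, and it is unitary if $T_n$ is injective. For a Lipschitz function $w$ on $\R^2$ we have
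\begin{equation}\label{E:Lipshift}
\|U_nw-w\|_{L^2(\mu)}\le h_n\lip(w).
\end{equation}

The next lemma is a variant of \cite[Lemmas 3.2 and 3.4]{CHL}.

\begin{lemma}\label{L:local}
Let $x\in a\in\mathcal{I}_n$. Then $\mathcal{H}^1(e(a))\asymp h_n$, $\mu(a)\asymp V(x,h_n)$ and
\[\mu_n(B(T_nx,r))\asymp V(x,h_n)\,r/h_n,\qquad 0<r\le20h_n.\]
\end{lemma}

\begin{proof}
For large $n$ the arc $a$ has smaller diameter than its complement, so the first claim follows from (Q1). Being connected, $a$ contains a point $z$ at distance at least $(\diam a)/5$ from both endpoints. Every arc from $z$ to a point of $\Gamma\setminus a$ contains one of these endpoints. Hence $\Gamma\cap B(z,\diam a/(5c_\Gamma))\subset a$, which gives the second claim. The edge $e(a)$ contributes at least $\mu(a)\min(1,r/h)$ to $\mu_n(B(T_nx,r))$. Any edge $e(a')$ meeting this disc contributes $\lesssim\mu(a')r/h$ and satisfies $a'\subset B(x,23h)$. This proves the third claim.
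\end{proof}

\section{Non-local energy forms and their kernels}\label{S:Forms}

We fix an order $\alpha$ with
\begin{equation}\label{E:alpha}
\frac{2-d}{2}<\alpha<1+\frac{2-s}{2}.
\end{equation}
Then $\beta:=2\alpha-2+d$ and $\beta':=4-2\alpha-s$ lie in $(0,2)$. Put
\[\Phi(z,r):=r^{2\alpha-2}V(z,r),\qquad k(x,y):=\frac{1}{\Phi(x,|x-y|)V(x,|x-y|)}.\]
On $\Gamma$ we have $r^{2-\beta'}\lesssim\Phi(x,r)\lesssim r^\beta$ for $r\lesssim D$, and $k(x,y)\asymp k(y,x)\lesssim|x-y|^{-4}$. The integral of $k(x,\cdot)$ over a dyadic annulus of radius $t$ is $\lesssim1/\Phi(x,t)$. Summing with the help of (\ref{E:doubling}), we find
\begin{equation}\label{E:moments}
\int_\Gamma\min\Big\{\Big(\frac{|x-y|}{r}\Big)^2,\Big(\frac{|x-y|}{r}\Big)^{\beta/2}\Big\}k(x,y)\,\mu(dy)\lesssim\frac1{\Phi(x,r)},\qquad x\in\Gamma,\quad 0<r\lesssim D.
\end{equation}

Given nonnegative Borel kernels $j$ and $j_n$, taken to be zero on the diagonal, we consider
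\begin{align*}
\Q(\varphi)&:=\int_\Gamma\int_\Gamma(\varphi(x)-\varphi(y))^2j(x,y)\,\mu(dx)\mu(dy),\\
\Q_n(v)&:=\int_{\Gamma_n}\int_{\Gamma_n}(v(\xi)-v(\eta))^2j_n(\xi,\eta)\,\mu_n(d\xi)\mu_n(d\eta)
\end{align*}
with their maximal domains in $L^2(\Gamma,\mu)$ and $L^2(\Gamma_n,\mu_n)$.

\begin{assumption}\label{A:kernels}
There is $\Lambda\ge20$ such that $\Lambda^{-1}k\le j\le\Lambda k$ off the diagonal,
\[\Lambda^{-1}k(x,y)\le j_n(T_nx,T_ny)\le\Lambda k(x,y)\quad\text{whenever }|x-y|>\Lambda h_n,\]
and
\[\kappa_n:=\iint_{\{|x-y|\le\Lambda h_n\}}|T_nx-T_ny|^2j_n(T_nx,T_ny)\,\mu(dx)\mu(dy)<+\infty.\]
\end{assumption}

No lower bound is imposed on $j_n$ at short range. Under Assumption \ref{A:kernels} both forms are closed, by Fatou's lemma, and finite on Lipschitz functions. The domain of $\Q$ is the trace space $B^{2,2}_\alpha(\Gamma)$ of $H^\alpha(\R^2)$, \cite{Jonsson}. We introduce the finite measures
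\[\nu:=|x-y|^2j(x,y)\,\mu(dx)\mu(dy),\qquad \nu_n:=|\xi-\eta|^2j_n(\xi,\eta)\,\mu_n(d\xi)\mu_n(d\eta)\]
on $\R^2\times\R^2$ and their distance
\[\delta_n:=\sup\Big\{\Big|\int G\,d(\nu_n-\nu)\Big|:\ \|G\|_{\BL}\le1,\ G(x,y)=G(y,x)\Big\}.\]
For $2\Lambda h_n\le\ell\lesssim1$, (\ref{E:transport}) and (\ref{E:moments}) give
\begin{equation}\label{E:nearfar}
\begin{gathered}
\nu(\{|x-y|\le\ell\})\lesssim\ell^{\beta'},\qquad \nu_n(\{|x-y|\le\ell\})\lesssim\kappa_n+\ell^{\beta'},\\
j\lesssim\ell^{-4}\quad\text{and}\quad j_n\lesssim\ell^{-4}\quad\text{on }\{|x-y|\ge\ell\}.
\end{gathered}
\end{equation}

\begin{examples}\label{Ex:kernels}\mbox{}
\begin{enumerate}
\item[(i)] Let $b\asymp1$ be a function on $\R^2\times(0,\infty)$ with
\[|b(z,r)-b(z',r')|\lesssim(|z-z'|+|r-r'|)/\min(r,r').\]
Let $\sigma:=\Phi/b$; if $d=s$ we also allow $\sigma(z,r):=r^\beta/b(z,r)$. With $r=|x-y|$ and $r'=|\xi-\eta|$ put
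\[j(x,y):=\frac1{\sigma(x,r)V(x,r)},\qquad j_n(\xi,\eta):=\frac1{\mu_n(B(\xi,r'))}\begin{cases}\sigma(\xi,r')^{-1},&r'>16h_n,\\ (r')^{1-2\alpha},&r'\le16h_n.\end{cases}\]
These are the kernels of \cite[Section 4]{CHL}; the cut-off $Ar_n$ used there equals $16h_n$.
\item[(ii)] One can do without a cut-off by taking $j:=k$ and $j_n(\xi,\eta):=(r')^{2-2\alpha}\mu_n(B(\xi,r'))^{-2}$.
\item[(iii)] Let $j\asymp k$ be merely Borel, and suppose that $T_n$ is injective. On $e(a)\times e(a')$, with edges taken half-open, let $j_n$ be the constant $\fint_a\fint_{a'}j(x,y)\,\mu(dy)\mu(dx)$ if $\dist(a,a')\ge h_n$. Otherwise use the short-range formula from (i).
\end{enumerate}
\end{examples}

\begin{remark}
In \cite{CHL} the symbol $\sigma$ is only required to be Borel and comparable to $\Phi$ on $\Gamma$. Since $j_n$ evaluates $\sigma$ off $\Gamma$, some regularity is indispensable. The proof there, see \cite[Lemma 5.2]{CHL}, is written for $\sigma=\Phi$, and all examples there correspond to $b=1$. Rough symbols are covered by (iii).
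\end{remark}

\begin{proposition}\label{P:examples}
The kernels in Examples \ref{Ex:kernels} satisfy Assumption \ref{A:kernels}, with $\kappa_n\lesssim h_n^{\beta'}$ and $\delta_n\lesssim h_n^{\beta'/24}$.
\end{proposition}

\begin{proof}
Let $\xi=T_nx$ and $\eta=T_ny$, so that $|r-r'|\le2h$. If $r'>16h$, then by (\ref{E:transport}) the numbers $V(x,r)$, $V(\xi,r')$ and $\mu_n(B(\xi,r'))$ lie between $V(x,r-4h)$ and $V(x,r+4h)$. These two bounds are comparable and differ by at most $\Delta_{4h}(x,y)$. In cases (i) and (ii) we conclude that
\begin{equation}\label{E:ratio}
j_n(\xi,\eta)\asymp k(x,y),\qquad \Big|\frac{j_n(\xi,\eta)}{j(x,y)}-1\Big|\lesssim\frac hr+\frac{\Delta_{4h}(x,y)}{V(x,r)}\qquad\text{if }r'>16h.
\end{equation}
In case (iii) we have $j_n(\xi,\eta)\asymp k(x,y)$ and $r'\le3r$ if the two arcs have distance at least $h$.

All remaining pairs satisfy $r'\le16h$. For them Lemma \ref{L:local} gives $\mu_n(B(\xi,r'))\lesssim r'$, so that $j_n\lesssim(r')^{2-2\alpha}\mu_n(B(\xi,r'))^{-2}$ in all three cases. Since $3-2\alpha\ge\beta'>0$, summation over dyadic annuli bounds their contribution to $\kappa_n$ by a constant times
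\[\sup_{x\in\Gamma}\frac{h}{V(x,h)}\sum_{m\ge0}(2^{-m}h)^{3-2\alpha}\lesssim h^{\beta'}.\]
Together with (\ref{E:moments}) this proves Assumption \ref{A:kernels} and the bound for $\kappa_n$.

Now let $\|G\|_{\BL}\le1$ and $\ell:=h^{1/24}$. We have
\[\int G\,d(\nu_n-\nu)=\sum_{a,a'\in\mathcal{I}_n}\iint_{a\times a'}\big(G(\xi,\eta)(r')^2j_n(\xi,\eta)-G(x,y)r^2j(x,y)\big)\,\mu(dx)\mu(dy).\]
By (\ref{E:nearfar}) the pairs with $\dist(a,a')<\ell$ contribute $O(\ell^{\beta'})$. On any other $a\times a'$ the functions $G(\xi,\eta)(r')^2$ and $G(x,y)r^2$ differ from a common constant by $O(h)$. In cases (i) and (ii), (\ref{E:ratio}) then shows that the integrand is $O(\ell^{-4}(h+\Delta_{4h}(x,y)))$. In case (iii) the two kernels have the same integral over $a\times a'$, so the summand is $O(\ell^{-4}h\mu(a)\mu(a'))$. Lemma \ref{L:annuli} yields $\delta_n\lesssim\ell^{\beta'}+\ell^{-4}h^{1/4}\lesssim\ell^{\beta'}$.
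\end{proof}

\section{Smoothing and decay of short-range energy}\label{S:Decay}

From now on Assumption \ref{A:kernels} is in force. Let $\mathcal{L}_\Gamma$ be the non-positive generator of $\Q$, and put $R(\lambda):=(\lambda-\mathcal{L}_\Gamma)^{-1}$ and $R:=R(1)$. We define $R_n(\lambda)$ and $R_n$ in the same way from $\Q_n$.

Let $K:=2K_0+12$ and $0<r\le r_0:=\min(1,D)/(10K)$. Choose a maximal $r$-separated set $\{x_i\}\subset\Gamma$; it has $\lesssim r^{-s}$ points. The discs $B_i:=B(x_i,Kr)$ have bounded overlap. Choose functions $\psi_i\ge0$ on $\R^2$ that vanish outside $B(x_i,4r)$ and satisfy
\[\lip(\psi_i)\lesssim1/r,\qquad \psi:=\sum_i\psi_i\le1,\qquad \psi=1\ \text{ on }(\Gamma)_{2r}.\]
For instance, take $g_i(z):=\min(1,(4-|z-x_i|/r)_+)$ and $\psi_i:=g_i/\max(1,\sum_{i'}g_{i'})$. For real numbers $c=(c_i)_i$ and $\varphi\in L^2(\Gamma,\mu)$ set
\[P_rc:=\sum_ic_i\psi_i,\qquad W_r(\varphi,c):=r^{2-2\alpha}\sum_i\fint_{B_i}(\varphi-c_i)^2d\mu.\]
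If $c_i=\varphi_i:=\fint_{B_i}\varphi\,d\mu$, we write $P_r\varphi$ and $W_r(\varphi)$. Since $|\varphi_i|\lesssim r^{-s/2}\|\varphi\|_{L^2(\mu)}$,
\begin{equation}\label{E:inverse}
\|P_r\varphi\|_{\BL}\lesssim r^{-2}\|\varphi\|_{L^2(\mu)}.
\end{equation}
The aim of this section is the following approximation result.

\begin{proposition}\label{P:decay}
There is $\gamma_0\in(0,1)$ such that $\|Rf-P_rRf\|_{\Q}^2\lesssim r^{\gamma_0}\|f\|_{L^2(\mu)}^2$ for all $f\in L^2(\Gamma,\mu)$ and $0<r\le r_0$.
\end{proposition}

The proof rests on two lemmas. Let $\Q^{\le r}$ and $\Q^{>r}$ be the parts of $\Q$ coming from $|x-y|\le r$ and $|x-y|>r$. Let $\pi_\varphi$ be the image of the measure $(\varphi(x)-\varphi(y))^2j(x,y)\,\mu(dx)\mu(dy)$ under $(x,y)\mapsto|x-y|$.

\begin{lemma}\label{L:smooth}
Let $\varphi\in L^2(\Gamma,\mu)$ and $0<r\le r_0$.
\begin{enumerate}
\item[(i)] For any $c$ the function $g=P_rc$ satisfies
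\[r^{-\beta}\|\varphi-g\|^2_{L^2(\mu)}+\Q^{\le r}(g)+\int_{(r,\infty)}(t/r)^{\beta/2}\,\pi_{\varphi-g}(dt)\lesssim W_r(\varphi,c).\]
In particular, $\Q(g)\lesssim W_r(\varphi,c)+\Q^{>r}(\varphi)$ and $\Q(\varphi-g)\lesssim W_r(\varphi,c)+\Q^{\le r}(\varphi)$.
\item[(ii)] We have $W_r(\varphi)\lesssim\pi_\varphi((r,3Kr])$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\omega:=\sum_i\mathbf{1}_{B_i}(\varphi-c_i)^2$ satisfies $\int\omega(x)\Phi(x,r)^{-1}\mu(dx)\asymp W_r(\varphi,c)$. By convexity $(\varphi-g)^2\le\omega$ on $\Gamma$. For $x,y\in\Gamma$ with $|x-y|\le r$,
\[(g(x)-g(y))^2=\Big(\sum_i(c_i-\varphi(x))(\psi_i(x)-\psi_i(y))\Big)^2\lesssim\frac{|x-y|^2}{r^2}\,\omega(x).\]
Now (i) follows from $\Phi(x,r)\lesssim r^\beta$, (\ref{E:moments}) and $k(x,y)\asymp k(y,x)$.

Since $\Gamma$ is connected, there is $y_i\in\Gamma$ with $|y_i-x_i|=(K+2)r$. For points $x\in B_i$ and $y\in B(y_i,r)$ of $\Gamma$ we have $r<|x-y|\le3Kr$ and $j(x,y)\asymp r^{2-2\alpha}/(\mu(B_i)V(y_i,r))$. Moreover, $\fint_{B_i}(\varphi-\varphi_i)^2d\mu\le\fint_{B_i}(\varphi-\varphi(y))^2d\mu$. Averaging over $y\in B(y_i,r)$ and summing over $i$ gives (ii).
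\end{proof}

It is essential that (ii) involves only jumps longer than $r$. We fix $\tau:=\min(\beta/2,(2-s)/10)$ and associate with a finite measure $\pi$ on $(0,\infty)$ the functions
\begin{equation}\label{E:NX}
N(r):=\pi((0,r]),\qquad X(r):=\int\min(t/r,r/t)^\tau\,\pi(dt).
\end{equation}

\begin{lemma}\label{L:hole}
Suppose that $\pi$ has mass at most one and $N(r)\le C_0(X(r)+r^\beta)$ for $0<r\le r_0$. Let $\gamma_0:=\tau/(4C_0+4)$. Then $N(r)+X(r)\le Cr^{\gamma_0}$ for $0<r\le r_0$, where $C$ depends only on $C_0$, $\tau$, $\beta$ and $r_0$.
\end{lemma}

\begin{proof}
The smooth function $F(r):=\int r^\tau(r^\tau+t^\tau)^{-1}\pi(dt)$ satisfies $F\le1$, $F\le N+X\le4F$ and
\[rF'(r)=\tau\int\frac{r^\tau t^\tau}{(r^\tau+t^\tau)^2}\,\pi(dt)\ge\frac\tau4X(r).\]
Hence $\gamma_0F(r)\le rF'(r)+C_0r^\beta$, that is, $(r^{-\gamma_0}F)'\ge-C_0r^{\beta-\gamma_0-1}$. Since $\gamma_0\le\beta/2$, integration over $[r,r_0]$ shows that $r^{-\gamma_0}F(r)$ is bounded.
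\end{proof}

\begin{proof}[Proof of Proposition \ref{P:decay}]
Let $\|f\|_{L^2(\mu)}\le1$, $\varphi:=Rf$ and $\chi:=\varphi-P_r\varphi$. Then $\|\varphi\|_{\Q}\le1$. Define $N$ and $X$ using $\pi=\pi_\varphi$. By Lemma \ref{L:smooth} (ii), $W_r(\varphi)\lesssim X(r)$. We apply Cauchy--Schwarz, inserting the weights $(r/|x-y|)^{\pm\tau/2}$ at long range, and use Lemma \ref{L:smooth} (i) to obtain
\begin{equation}\label{E:Cacc}
\Q^{\le r}(\varphi)-\Q(\varphi,\chi)=\Q^{\le r}(\varphi,P_r\varphi)-\Q^{>r}(\varphi,\chi)\lesssim(N(r)X(r))^{1/2}+X(r).
\end{equation}
So far the equation for $\varphi$ has not been used. It gives $\Q(\varphi,\chi)=\langle f-\varphi,\chi\rangle\lesssim(r^\beta X(r))^{1/2}$. By Young's inequality $N(r)\lesssim X(r)+r^\beta$, so Lemma \ref{L:hole} applies. Finally, $\|\chi\|^2_{\Q}\lesssim N(r)+X(r)$ by Lemma \ref{L:smooth} (i).
\end{proof}

\section{Norm resolvent convergence of boundary energy forms}\label{S:Boundary}

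We measure the error by the operator norm
\[E_n:=\|U_nR_nU_n^\ast-R\|_{L^2(\mu)\to L^2(\mu)}.\]
Its relation to the KS-generalized Mosco convergence used in \cite{CHL} is explained in Appendix \ref{S:Notions}.

\begin{theorem}\label{T:boundary}
Suppose that $\alpha$ satisfies (\ref{E:alpha}) and that Assumptions \ref{A:mesh} and \ref{A:kernels} hold. There is $\gamma>0$, depending only on $\Gamma$, $\mu$, $\alpha$ and $\Lambda$, with the following properties.
\begin{enumerate}
\item[(i)] We have $E_n\lesssim(h_n+\delta_n)^\gamma$.
\item[(ii)] If $\kappa_n\le1$, then $\delta_n\lesssim(h_n+\kappa_n+E_n)^\gamma$.
\item[(iii)] If $\kappa_n\to0$, then the following are equivalent: $\delta_n\to0$; $E_n\to0$; $\Q_n\to\Q$ in the KS-generalized Mosco sense.
\end{enumerate}
\end{theorem}

Together with Proposition \ref{P:examples} this gives the announced improvement of \cite[Theorem 5.1]{CHL}.

\begin{corollary}\label{C:boundary}
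For the kernels in Examples \ref{Ex:kernels} we have $E_n\lesssim h_n^{\gamma\beta'/24}$.
\end{corollary}

To prove (i) we first compare the two forms when one argument is Lipschitz. Put
\[\varepsilon_n:=h_n+\delta_n,\qquad p:=\beta\beta'/60,\qquad \zeta_\ell(x,y):=\min\big(1,(|x-y|/\ell-1)_+\big).\]
Assumption \ref{A:kernels} and Lemma \ref{L:smooth} (ii) imply
\begin{equation}\label{E:longrange}
W_r(U_nv)\lesssim\Q^{>r}(U_nv)\le\Lambda^2\Q_n(v),\qquad \Lambda h_n\le r\le r_0.
\end{equation}

\begin{proposition}\label{P:consistency}
Let $\|v\|_{\Q_n}\le1$, and let $\hat\chi\in L^2(\Gamma,\mu)$ satisfy
\begin{equation}\label{E:companion}
\Q(\hat\chi)\lesssim1\quad\text{and}\quad\|\hat\chi-U_nv\|^2_{L^2(\mu)}\lesssim h_n^\beta.
\end{equation}
If $\varepsilon_n$ is small enough, then for every bounded Lipschitz function $w$ on $\R^2$,
\[|\langle w,v\rangle_{\Q_n}-\langle w,\hat\chi\rangle_{\Q}|\lesssim\varepsilon_n^p\|w\|_{\BL}.\]
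\end{proposition}

\begin{proof}
Let $\|w\|_{\BL}\le1$, $r:=\varepsilon_n^{1/3}$ and $\ell:=\varepsilon_n^{\beta/30}$. Both scales exceed $2\Lambda h$, and $r\le r^{\beta/2}=\ell^5$. Put $g:=P_rU_nv$. By (\ref{E:Lipshift}), (\ref{E:inverse}), (\ref{E:longrange}) and Lemma \ref{L:smooth},
\[\|g\|_{\BL}\lesssim r^{-2},\qquad \|v-g\|_{L^2(\mu_n)}+\|\hat\chi-g\|_{L^2(\mu)}\lesssim r^{\beta/2}+hr^{-2}\lesssim\ell^5.\]
Split $\Q_n(w,v)$ and $\Q(w,\hat\chi)$ by inserting the weights $1-\zeta_\ell$ and $\zeta_\ell$. By (\ref{E:nearfar}) and the definition of $\delta_n$,
\[\int(1-\zeta_\ell)\,d(\nu+\nu_n)\lesssim\ell^{\beta'}+\delta_n/\ell\lesssim\ell^{\beta'}.\]
By Cauchy--Schwarz the parts with weight $1-\zeta_\ell$ are therefore $O(\ell^{\beta'/2})$. In the parts with weight $\zeta_\ell$ the kernels are $O(\ell^{-4})$, so replacing $v$ and $\hat\chi$ by $g$ causes an error $O(\ell)$. After this replacement the two parts differ by $\int G\,d(\nu_n-\nu)$, where
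\[G(x,y):=\zeta_\ell(x,y)|x-y|^{-2}(w(x)-w(y))(g(x)-g(y)).\]
This function is symmetric and $\|G\|_{\BL}\lesssim\ell^{-3}r^{-2}$, so the integral is $O(r\ell^{-3})=O(\ell)$. The $L^2$-products differ by $O(h+h^{\beta/2})=O(\ell)$. It remains to note that $\ell\le\ell^{\beta'/2}=\varepsilon_n^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:boundary} (i)]
Since $E_n\le2$, we may assume that $\varepsilon_n$ is small. Let $\|f\|_{L^2(\mu)}\le1$ and put
\[\varphi:=Rf,\qquad \varphi^{(n)}:=R_nU_n^\ast f,\qquad r:=\varepsilon_n^{p/3},\qquad w:=P_r\varphi.\]
Given $v$ with $\|v\|_{\Q_n}\le1$, the function $\hat\chi:=P_{\Lambda h}U_nv$ satisfies (\ref{E:companion}), by (\ref{E:longrange}) and Lemma \ref{L:smooth}. The equations for $\varphi$ and $\varphi^{(n)}$ give
\begin{equation}\label{E:Strang}
\langle w-\varphi^{(n)},v\rangle_{\Q_n}=\big(\langle w,v\rangle_{\Q_n}-\langle w,\hat\chi\rangle_{\Q}\big)+\langle w-\varphi,\hat\chi\rangle_{\Q}+\langle f,\hat\chi-U_nv\rangle_{L^2(\mu)}.
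\end{equation}
The first term is $O(\varepsilon_n^pr^{-2})=O(r)$ by Proposition \ref{P:consistency} and (\ref{E:inverse}). The second is $O(r^{\gamma_0/2})$ by Proposition \ref{P:decay}, and the third is $O(h^{\beta/2})=O(r)$. Hence $\|w-\varphi^{(n)}\|_{\Q_n}\lesssim r^{\gamma_0/2}$. Since $\|U_nw-\varphi\|_{L^2(\mu)}\lesssim hr^{-2}+r^{\gamma_0/2}$, we arrive at $E_n\lesssim\varepsilon_n^{p\gamma_0/6}$.
\end{proof}

For the converse we recover the form from the resolvent, and the kernel from the form.

\begin{proposition}\label{P:recover}
Suppose that $\kappa_n\le1$.
\begin{enumerate}
\item[(i)] Let $\|w\|_{\BL},\|g\|_{\BL}\le1$, $2\Lambda h_n\le\ell\le1$ and $\lambda:=\ell^{-10}$. Then
\[|\Q_n(w,g)-\Q(w,g)|\lesssim\kappa_n^{1/2}+\ell^{\beta'/2}+\lambda h_n+\lambda^2\|(U_nR_n(\lambda)U_n^\ast-R(\lambda))w\|_{L^2(\mu)}.\]
\item[(ii)] Let $r\ge h_n$ be sufficiently small, and let $\psi_i$ be as in Section \ref{S:Decay} at scale $r$. Then
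\[\delta_n\lesssim\kappa_n+r^{\beta'/10}+\sum_{i,i'}|\Q_n(\psi_i,\psi_{i'})-\Q(\psi_i,\psi_{i'})|.\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $v:=w-\lambda R_n(\lambda)w$ we have
\[\Q_n(w,g)=\Q_n(v,g)+\lambda\langle w-\lambda R_n(\lambda)w,g\rangle_{L^2(\mu_n)}.\]
By the spectral theorem, $\Q_n(v)$ and $\lambda\|v\|^2_{L^2(\mu_n)}$ are at most $\Q_n(w)\lesssim1$. Splitting at distance $\ell$ and using (\ref{E:nearfar}), we get
\[|\Q_n(v,g)|\lesssim(\kappa_n+\ell^{\beta'})^{1/2}+\ell^{-4}\lambda^{-1/2}\lesssim\kappa_n^{1/2}+\ell^{\beta'/2}.\]
The same argument applies to $\Q$. Comparing the two $L^2$-products by means of (\ref{E:Lipshift}) proves (i).

To see (ii), let $G$ be symmetric with $\|G\|_{\BL}\le1$, and let $\ell:=r^{1/5}$. By (\ref{E:nearfar}) the integrals of $(1-\zeta_\ell)G$ against $\nu$ and $\nu_n$ are $O(\kappa_n+\ell^{\beta'})$. On $(\Gamma)_1\times(\Gamma)_1$ the function $\widetilde G:=\zeta_\ell G|x-y|^2$ is bounded and Lipschitz, uniformly in $\ell$. Put
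\[G_r(x,y):=\sum_{i,i'}\widetilde G(x_i,x_{i'})\psi_i(x)\psi_{i'}(y).\]
On $(\Gamma)_{2r}\times(\Gamma)_{2r}$ the difference $\widetilde G-G_r$ is $O(r)$, and it vanishes where $|x-y|\le\ell/2$. Replacing $\widetilde G$ by $G_r$ in the integrals against $j\,d\mu\,d\mu$ and $j_n\,d\mu_n\,d\mu_n$ thus causes an error $O(r\ell^{-4})=O(\ell)$. The coefficients of $G_r$ are symmetric, and $\psi_i\psi_{i'}=0$ whenever $\widetilde G(x_i,x_{i'})\ne0$. Hence
\[\iint G_r\,j\,d\mu\,d\mu=-\frac12\sum_{i,i'}\widetilde G(x_i,x_{i'})\Q(\psi_i,\psi_{i'}),\]
and likewise on $\Gamma_n$. Since $\ell+\ell^{\beta'}\lesssim r^{\beta'/10}$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:boundary} (ii) and (iii)]
If $\kappa_n\le1$, then $\delta_n\lesssim1$, so we may assume that $\varepsilon:=h+\kappa_n+E_n$ is small. By (\ref{E:identity}), $\|U_nR_n(\lambda)U_n^\ast-R(\lambda)\|\le E_n$ for $\lambda\ge1$. With $\ell:=\varepsilon^{1/21}$ the right-hand side in Proposition \ref{P:recover} (i) is therefore $O(\varepsilon^{\beta'/42})$. The sum in Proposition \ref{P:recover} (ii) has $O(r^{-4})$ terms, and $\|\psi_i\|_{\BL}\lesssim1/r$. Consequently
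\[\delta_n\lesssim\varepsilon+r^{\beta'/10}+r^{-6}\varepsilon^{\beta'/42},\]
and the choice $r^7=\varepsilon^{\beta'/42}$ gives (ii).

By (i), $\delta_n\to0$ implies $E_n\to0$, and this implies Mosco convergence. Mosco convergence in turn implies that $U_nR_n(\lambda)U_n^\ast\to R(\lambda)$ strongly for each $\lambda\ge1$. Letting $n\to\infty$ and then $\ell\to0$ in Proposition \ref{P:recover} (i), we find that $\Q_n(w,g)\to\Q(w,g)$ for all bounded Lipschitz $w$ and $g$. Letting $n\to\infty$ and then $r\to0$ in Proposition \ref{P:recover} (ii) gives $\delta_n\to0$.
\end{proof}

\begin{remark}
The estimates in Theorem \ref{T:boundary} use no property of $T_n$ other than (\ref{E:transport}). They also apply to approximations by finite graphs, where $T_n$ collapses each arc to a point.
\end{remark}

\section{Lower bounds for the error}\label{S:Lower}

In this section the kernels are those of Examples \ref{Ex:kernels} (i). On regular fractal curves the error is bounded below by a power of the mesh size.

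\begin{proposition}\label{P:lower}
If $d=s>1$, then $E_n\gtrsim h_n^\beta$.
\end{proposition}

\begin{proof}
Let $\lambda_m$ and $\lambda_{m,n}$ be the min-max values of $\Q$ and $\Q_n$. The operator $P_r$ has rank $\lesssim r^{-d}$, and by Lemma \ref{L:smooth} we have $\|\varphi\|_{L^2(\mu)}^2\lesssim r^\beta\Q(\varphi)$ on its kernel. Hence $\lambda_m\gtrsim m^{\beta/d}$ for large $m$.

Fix $A\ge1$ and a maximal $h/A$-separated set $\{\xi_1,\dots,\xi_m\}\subset\Gamma_n$. By Lemma \ref{L:local}, $m\gtrsim Ah^{-d}$. Consider
\[v:=\sum_ic_i(1-2A|\cdot-\xi_i|/h)_+,\qquad \omega:=\sum_ic_i^2\mathbf{1}_{B(\xi_i,h/(2A))}.\]
The discs are disjoint, so $\int\omega\,d\mu_n\asymp\|v\|_{L^2(\mu_n)}^2$ and $(v(\xi)-v(\eta))^2\lesssim(A/h)^2|\xi-\eta|^2(\omega(\xi)+\omega(\eta))$. By Lemma \ref{L:local}, jumps of length at most $16h$ contribute $\lesssim A^2h^{1-2\alpha}\|v\|^2_{L^2(\mu_n)}$ to $\Q_n(v)$. By (\ref{E:moments}) and (\ref{E:ratio}), longer jumps contribute $\lesssim h^{-\beta}\|v\|^2_{L^2(\mu_n)}$. Since $1-2\alpha=d-1-\beta$, we obtain
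\[\lambda_{m,n}\le C(1+A^2h^{d-1})h^{-\beta},\qquad \lambda_m\ge cA^{\beta/d}h^{-\beta},\]
with $c$ and $C$ independent of $A$. Choose $A$ with $cA^{\beta/d}\ge6C$. For large $n$ we have $1+\lambda_{m,n}\le3Ch^{-\beta}$, and (\ref{E:minmax}) gives $E_n\ge h^\beta/(6C)$.
\end{proof}

The exponent in Corollary \ref{C:boundary} cannot be chosen in terms of $\Gamma$, $\mu$ and $\alpha$ alone. The following example is in the spirit of Meyers' example and its non-local versions, \cite{BDKL,Meyers}.

\begin{proposition}\label{P:square}
Let $\Gamma$ be the boundary of $[-1,1]\times[0,2]$, let $\mu=\mathcal{H}^1|_\Gamma/8$ and $\alpha=d=s=1$, and let $\mathcal{I}_n$ divide the sides into segments of length $h_n=2^{-n}$. For each $\theta\in(0,1/2)$ there are $c>0$ and an admissible $b$ such that the symbol $\sigma=r/b$ gives $E_n\ge c\,h_n^{2\theta}$.
\end{proposition}

\begin{proof}
Put $b_0(z,r):=(1-2r/|z|)_+$, with $b_0(0,r):=0$. Then $b:=2+Ab_0$ is admissible for any $A>0$. We identify the first coordinate axis with $\R$. For $x,y\in[-1/4,1/4]$ we have
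\[j(x,y)+j(y,x)=\frac{16}{|x-y|^2}+4Aj_0(x,y),\qquad j_0(x,y):=\frac{b_0(x,|x-y|)+b_0(y,|x-y|)}{|x-y|^2}.\]
On $\R\times\R$ the kernel $j_0$ is symmetric, even and homogeneous of degree $-2$, and it vanishes unless $1/2<y/x<2$. For $u(x):=\operatorname{sgn}(x)|x|^\theta$ we have
\begin{align*}
\mathrm{p.v.}\int_\R\frac{u(1)-u(y)}{(1-y)^2}\,dy&=\big(\pi\theta\cot\pi\theta-1\big)+\Big(1+\frac{\pi\theta}{\sin\pi\theta}\Big)>0,\\
\mathrm{p.v.}\int_\R(u(1)-u(y))j_0(1,y)\,dy&=\int_1^2(2-y^\theta-y^{-\theta})j_0(1,y)\,dy<0.
\end{align*}
The brackets in the first line are the integrals over $y>0$ and $y<0$. The second line follows by substituting $1/y$ for $y$ on $(1/2,1)$. By homogeneity and oddness we can thus choose $A>0$ such that
\begin{equation}\label{E:harmonic}
\mathrm{p.v.}\int_\R(u(x)-u(y))\big(16|x-y|^{-2}+4Aj_0(x,y)\big)\,dy=0,\qquad x\ne0.
\end{equation}

Let $\varphi$ be the product of $u$ and a smooth cut-off that is supported in $[-1/8,1/8]$ and equals one near $0$. Then $\varphi$ lies in $H^{1/2}(\Gamma)$, the domain of $\Q$. The function
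\[f(x):=\mathrm{p.v.}\int_\Gamma(\varphi(x)-\varphi(y))(j(x,y)+j(y,x))\,\mu(dy),\qquad x\ne0,\]
is bounded near $0$ by (\ref{E:harmonic}). Away from $0$ the principal value converges boundedly, because there $\varphi$ is smooth and $b(x,r)=2+A+O(r)$. So $\Q(\varphi,\chi)=\langle f,\chi\rangle$ for all Lipschitz $\chi$ vanishing near $0$. These are dense in $H^{1/2}(\Gamma)$, since points have zero capacity. Hence $\varphi=Rg$ with $g:=f+\varphi\in L^2(\Gamma,\mu)$.

Here $\Gamma_n=\Gamma$, $\mu_n=\mu$ and $U_n$ is the identity. We have $j_n=j$ for $|x-y|>16h$, and $j_n=j/b\le j/2$ otherwise. By the variational principle for $R_n$,
\[\langle R_ng,g\rangle\ge2\langle g,\varphi\rangle-\|\varphi\|^2_{\Q_n}=\langle Rg,g\rangle+\Q(\varphi)-\Q_n(\varphi).\]
Finally, $\Q(\varphi)-\Q_n(\varphi)\gtrsim\int_0^h\int_0^h(x^\theta-y^\theta)^2|x-y|^{-2}dx\,dy$, which is a positive multiple of $h^{2\theta}$.
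\end{proof}

\section{Transfer between polygonal domains and quasidiscs}\label{S:Discs}

\begin{assumption}\label{A:Jordan}
The closed polygon $\Gamma_n$ has no self-intersections, that is, $T_n$ is injective.
\end{assumption}

This is \cite[Assumption 6.1]{CHL}. It serves to define the interior $\Omega_n$ of $\Gamma_n$, and it does not exclude arbitrarily sharp angles or narrow necks. The linear homotopy between the identity and $T_n$ stays in $(\Gamma)_{h_n}$. Comparing winding numbers, we see that
\begin{equation}\label{E:same}
\Omega_n\setminus(\Gamma)_{h_n}=\Omega\setminus(\Gamma)_{h_n}.
\end{equation}

We use three further known facts about the fixed quasidisc $\Omega$. Write $\Omega(z,r):=\Omega\cap B(z,r)$; by (Q2) its area is comparable to $r^2$ if $z\in\overline\Omega$ and $r\lesssim D$.
\begin{enumerate}
\item[(Q3)] There is $\varepsilon_\Omega\in(0,1]$ such that any $z,z'\in\Omega$ are joined by an arc in $\Omega$ of length at most $|z-z'|/\varepsilon_\Omega$ whose points $y$ satisfy $\rho(y)\ge\varepsilon_\Omega|z-y||z'-y|/|z-z'|$, \cite{Jones}.
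\item[(Q4)] For $u\in H^1(\Omega)$, $z\in\overline\Omega$ and $r>0$ we have, by \cite[Theorem 4.4]{BS},
\[\fint_{\Omega(z,r)}\Big|u-\fint_{\Omega(z,r)}u\Big|\lesssim r\fint_{\Omega(z,Cr)}|\nabla u|.\]
\item[(Q5)] For $u\in H^1(\Omega)$ the limit $\Tr u(x):=\lim_{r\to0}\fint_{\Omega(x,r)}u$ exists $\mu$-a.e., and $\Tr:H^1(\Omega)\to B^{2,2}_1(\Gamma)$ is bounded. This combines \cite[Theorem 1]{Jones} and \cite[Theorem 1]{Jonsson} with the fact that $\mu$-a.e.\ point is a Lebesgue point of a given function in $H^1(\R^2)$.
\end{enumerate}
We write $\Tr_n$ for the usual trace operator of the polygonal domain $\Omega_n$, and we put
\[t_n:=\max(\Lambda,8/\varepsilon_\Omega)h_n,\qquad \Sigma_n:=(\Gamma)_{4t_n}.\]
The next result takes the place of the uniformly bounded extension operators in \cite{CHL}.

\begin{proposition}\label{P:transfer}
Suppose that Assumption \ref{A:Jordan} holds and that $\|v\|^2_{H^1(\Omega_n)}+\|\Tr_nv\|^2_{\Q_n}\le1$. Then there is $\hat v\in H^1(\Omega)$ with $\hat v=v$ on $\Omega\setminus\Sigma_n$ and
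\begin{gather*}
\int_\Omega|\nabla\hat v|^2+\Q(\Tr\hat v)\lesssim1,\qquad \|\Tr\hat v-U_n\Tr_nv\|^2_{L^2(\mu)}\lesssim h_n^\beta,\\
\int_{\Omega_n\cap\Sigma_n}v^2+\int_{\Omega\cap\Sigma_n}\hat v^2\lesssim h_n^{2-s}.
\end{gather*}
\end{proposition}

We construct $\hat v$ by gluing. With the notation of Section \ref{S:Decay} at scale $r\le r_0$, let $B_i':=B(x_i,Kr/2)$ and $O_i:=\Omega\cap B_i'\setminus(\Gamma)_r$. For $v\in H^1(\Omega\setminus(\Gamma)_r)$ and $c=(c_i)_i$ put
\[S_r(v,c):=(1-\psi)v+P_rc,\qquad Y_r(v,c):=r^{-2}\sum_i\int_{O_i}(v-c_i)^2.\]
The function $S_r(v,c)$ lies in $H^1(\Omega)$. It equals $P_rc$ on $(\Gamma)_{2r}$ and $v$ outside $(\Gamma)_{4r}$.

\begin{lemma}\label{L:glue}
The field $Z:=\nabla S_r(v,c)-(1-\psi)\nabla v$ vanishes outside $(\Gamma)_{4r}$, and $\int_\Omega|Z|^2\lesssim Y_r(v,c)$.
\end{lemma}

\begin{proof}
Outside $(\Gamma)_{2r}$ we have $Z=\sum_i(c_i-v)\nabla\psi_i$, so that $|Z|^2\lesssim r^{-2}\sum_i\mathbf{1}_{O_i}(v-c_i)^2$. Given $z\in\Omega\cap(\Gamma)_{2r}$, apply (Q2) at a nearest point of $\Gamma$. Since $K/2=K_0+6$, this yields a disc $B$ of radius $r$ contained in every $O_i$ with $|z-x_i|\le4r$. For almost all such $z$ we have $\sum_i\nabla\psi_i(z)=0$, and therefore
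\[|Z(z)|^2=\Big|\sum_i\Big(c_i-\fint_Bv\Big)\nabla\psi_i(z)\Big|^2\lesssim r^{-4}\sum_i\mathbf{1}_{B_i}(z)\int_{O_i}(v-c_i)^2.\]
Integration gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:transfer}]
We work at scale $r=t:=t_n$. Let $\chi:=U_n\Tr_nv$ and $\chi_i:=\fint_{B_i}\chi\,d\mu$. By (\ref{E:longrange}), $W_t(\chi)+\Q^{>t}(\chi)\lesssim1$.

The extension of $v-\chi_i$ by zero outside $\Omega_n$ has bounded variation, with variation measure $|\nabla v|\mathcal{L}^2|_{\Omega_n}+|\Tr_nv-\chi_i|\mathcal{H}^1|_{\Gamma_n}$, \cite[Section 5.4]{EG}. By (Q2) and (\ref{E:same}) it vanishes on a disc of radius $t$ inside $B_i'$. If a function vanishes on a fixed proportion of a disc, then its $L^2$-norm on that disc is at most a constant times its variation there, \cite[Section 5.6.1]{EG}. Thus
\[\|v-\chi_i\|_{L^2(\Omega_n\cap B_i')}\lesssim\int_{\Omega_n\cap B_i'}|\nabla v|+\int_{\Gamma_n\cap B_i'}|\Tr_nv-\chi_i|\,d\mathcal{H}^1,\]
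with a constant independent of the shape of $\Omega_n$. If $e(a)$ meets $B_i'$, then $a\subset B_i$, and $\mu(a)\asymp\mu(B_i)$ by Lemma \ref{L:local}. The last integral is therefore $\lesssim t\fint_{B_i}|\chi-\chi_i|\,d\mu$. Squaring and summing, we get
\begin{equation}\label{E:BV}
t^{-2}\sum_i\int_{\Omega_n\cap B_i'}(v-\chi_i)^2\lesssim\int_{\Omega_n}|\nabla v|^2+t^{2\alpha-2}W_t(\chi)\lesssim1+t^{2\alpha-2}.
\end{equation}

We claim that there is $c$ with
\begin{equation}\label{E:claim}
Y_t(v,c)+W_t(\chi,c)\lesssim1.
\end{equation}
If $\alpha\ge1$, take $c_i:=\chi_i$ and use (\ref{E:BV}), noting that $O_i\subset\Omega_n\cap B_i'$.

If $\alpha<1$, take $c_i:=\fint_{O_i}v$. Since $\mathcal{L}^2(O_i)\asymp t^2$, (\ref{E:BV}) gives $\sum_i(c_i-\chi_i)^2\lesssim t^{2\alpha-2}$, whence $W_t(\chi,c)\lesssim1$. For $z,z'\in O_i$ the arc in (Q3) has length $\lesssim h$. We have $\rho\ge\varepsilon_\Omega t/4\ge2h$ on it: within distance $t/2$ of an endpoint this follows from $\rho(z),\rho(z')>t$, and elsewhere from (Q3). By (\ref{E:same}) the discs of radius $h$ centered on the arc lie in $\Omega_n$. Poincar\'e's inequality along a chain of boundedly many such discs gives
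\[\fint_{B(z,h)}\Big(v-\fint_{B(z',h)}v\Big)^2\lesssim\int_{\Omega_n\cap B(x_i,Ct)}|\nabla v|^2.\]
Fix $z'$, cover $O_i$ by boundedly many discs $B(z,h)$ with $z\in O_i$, and recall that the mean minimizes the quadratic deviation. Summation over $i$ then yields $Y_t(v,c)\lesssim1$, and (\ref{E:claim}) is proved.

Put $\hat v:=S_t(v,c)$, so that $\Tr\hat v=P_tc$. The first two estimates follow from (\ref{E:claim}) and Lemmas \ref{L:smooth} and \ref{L:glue}. For the last, note that $\sum_i\chi_i^2\lesssim t^{-s}$ and $t^{2\alpha-2}=t^{\beta-d}\le t^{-s}$. Hence also $\sum_ic_i^2\lesssim t^{-s}$, and $\int(P_tc)^2\lesssim t^{2-s}$. The discs $B_i'$ cover $\Sigma_n$, so (\ref{E:BV}) gives $\int_{\Omega_n\cap\Sigma_n}v^2\lesssim t^{2-s}$. Finally, $|\hat v|\le\mathbf{1}_{\Omega_n}|v|+|P_tc|$.
\end{proof}

For hole-filling on $\Omega$ we need a Poincar\'e inequality that gives little weight to the immediate neighborhood of $\Gamma$.

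\begin{lemma}\label{L:weighted}
There is $C\geq1$ such that for $u\in H^1(\Omega)$, $\varphi=\Tr u$ and $0<r\le r_0$,
\[r^{-2}\sum_i\int_{\Omega\cap B_i}(u-\varphi_i)^2\lesssim\int_{\Omega\cap(\Gamma)_{Cr}}(\rho/r)^\tau|\nabla u|^2.\]
\end{lemma}

\begin{proof}
Fix $i$ and put $\bar u:=\fint_{\Omega\cap B_i}u$. Let $z\in\overline\Omega\cap B_i$ be a point where $\tilde u(z):=\lim_{t\to0}\fint_{\Omega(z,t)}u$ exists. Applying (Q4) to dyadically shrinking discs around $z$ and summing, we get
\[|\tilde u(z)-\bar u|\lesssim\int_{\Omega(x_i,Cr)}|\nabla u(y)|\,|y-z|^{-1}dy.\]
Since $5\tau<2-s$, (\ref{E:tube}) gives $\int_{B(x_i,Cr)}\rho^{-5\tau}\lesssim r^{2-5\tau}$. H\"older's inequality with exponents $5$ and $5/4$ then shows that $\int_{B(x_i,Cr)}\rho(y)^{-\tau}|y-z|^{-3/2}dy\lesssim r^{1/2-\tau}$. By Cauchy--Schwarz,
\[(\tilde u(z)-\bar u)^2\lesssim\int_{\Omega(x_i,Cr)}\Big(\frac{\rho(y)}r\Big)^\tau|\nabla u(y)|^2\Big(\frac r{|y-z|}\Big)^{1/2}dy.\]
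The mean of $z\mapsto(r/|y-z|)^{1/2}$ over $B_i$ is bounded uniformly in $y$, both for $\mathcal{L}^2|_\Omega$ and, by (\ref{E:doubling}) and $d\ge1$, for $\mu$. Thus $\fint_{\Omega\cap B_i}(u-\bar u)^2$ and $(\varphi_i-\bar u)^2$ are both $\lesssim\int_{\Omega(x_i,Cr)}(\rho/r)^\tau|\nabla u|^2$. It remains to sum over $i$.
\end{proof}

\section{Norm resolvent convergence of superpositions}\label{S:Super}

We identify $u\in H^1(\Omega)$ with the element $(u,\Tr u)$ of $L^2(\Omega)\oplus L^2(\Gamma,\mu)$, and we do the same on $\Omega_n$. The forms
\[\E(u):=\int_\Omega|\nabla u|^2+\Q(\Tr u),\qquad \E_n(v):=\int_{\Omega_n}|\nabla v|^2+\Q_n(\Tr_nv)\]
are defined on those $H^1$-functions for which they are finite. They are closed because the traces are bounded and $\Q$, $\Q_n$ are closed. They are densely defined because their domains contain the Lipschitz functions. For $\alpha=1$ and the kernels of Examples \ref{Ex:kernels} (i) with $\sigma=\Phi$ they are the forms of \cite[Section 8]{CHL}. We denote their generators by $\mathcal{A}$ and $\mathcal{A}_n$.

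Let $f^\circ$ be the extension of $f$ by zero. The maps $J(f,g):=(f^\circ,g)$ and $J_n(f,g):=(f^\circ,U_ng)$ embed the two Hilbert spaces isometrically into $\mathcal{K}:=L^2(\R^2)\oplus L^2(\Gamma,\mu)$.

\begin{theorem}\label{T:super}
Suppose that $\alpha$ satisfies (\ref{E:alpha}) and that Assumptions \ref{A:mesh}, \ref{A:kernels} and \ref{A:Jordan} hold. There is $\gamma>0$ such that for every $F\in\mathcal{K}$ the functions $u:=(1-\mathcal{A})^{-1}J^\ast F$ and $u_n:=(1-\mathcal{A}_n)^{-1}J_n^\ast F$ satisfy
\[\|J_nu_n-Ju\|_{\mathcal{K}}+\|(\nabla u_n)^\circ-(\nabla u)^\circ\|_{L^2(\R^2)}\lesssim(h_n+\delta_n)^\gamma\|F\|_{\mathcal{K}}.\]
For the kernels in Examples \ref{Ex:kernels} the right-hand side is $\lesssim h_n^{\gamma\beta'/24}\|F\|_{\mathcal{K}}$.
\end{theorem}

We first extend Proposition \ref{P:decay}.

\begin{proposition}\label{P:decaysuper}
Let $u$ be as in Theorem \ref{T:super} with $\|F\|_{\mathcal{K}}\le1$, let $\varphi:=\Tr u$ and $w:=S_r(u,(\varphi_i)_i)$. There is $\gamma_1\in(0,1)$, independent of $F$, such that $\|u-w\|_{\E}^2\lesssim r^{\gamma_1}$ for $0<r\le r_0$.
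\end{proposition}

\begin{proof}
Let $\pi$ be the sum of $\pi_\varphi$ and the image of $|\nabla u|^2\mathcal{L}^2|_\Omega$ under $\rho$. Its mass is $\E(u)\le1$. Define $N$ and $X$ by (\ref{E:NX}). The function $v:=u-w=\sum_i\psi_i(u-\varphi_i)$ has trace $\varphi-P_r\varphi$ and gradient $\psi\nabla u-Z$, with $Z$ as in Lemma \ref{L:glue}. By Lemmas \ref{L:smooth}, \ref{L:glue} and \ref{L:weighted},
\[\int_\Omega|Z|^2+W_r(\varphi)+r^{-\beta}\|Jv\|_{\mathcal{K}}^2\lesssim X(r).\]
Moreover, $\int_{\Omega\cap(\Gamma)_{4r}}|\nabla u|^2\lesssim N(r)+X(r)$. Hence $\|v\|_{\E}^2\lesssim N(r)+X(r)$ and
\[\int_{\Omega\cap(\Gamma)_r}|\nabla u|^2-\int_\Omega\nabla u\cdot\nabla v\le\int_\Omega|\nabla u||Z|\lesssim(N(r)X(r))^{1/2}+X(r).\]
Adding (\ref{E:Cacc}), which remains true for the present larger $N$ and $X$, we obtain
\[N(r)-\E(u,v)\lesssim(N(r)X(r))^{1/2}+X(r).\]
Since $\E(u,v)=\langle F-Ju,Jv\rangle_{\mathcal{K}}\lesssim(r^\beta X(r))^{1/2}$, it follows that $N(r)\lesssim X(r)+r^\beta$. Lemma \ref{L:hole} completes the proof.
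\end{proof}

\begin{proof}[Proof of Theorem \ref{T:super}]
Let $\|F\|_{\mathcal{K}}\le1$. As $\|u\|_{\E}$ and $\|u_n\|_{\E_n}$ are at most one, we may assume that $\varepsilon_n$ is small. Put $q:=\min(p,1-s/2)$ and $r:=\varepsilon_n^{q/3}$, so that $4t_n\le r$. Let $w$ be as in Proposition \ref{P:decaysuper}, extended by $P_r\varphi$ to $\Omega\cup(\Gamma)_{2r}$. This set contains $\overline{\Omega}_n$, and $w$ is Lipschitz near $\Gamma_n$, so $w$ belongs to the domain of $\E_n$. By (\ref{E:tube}) and (\ref{E:inverse}),
\begin{equation}\label{E:layer}
\int_{\Sigma_n}(w^2+|\nabla w|^2)\lesssim r^{-4}h^{2-s}\le r^2.
\end{equation}

Given $v$ with $\|v\|_{\E_n}\le1$, let $\hat v$ be as in Proposition \ref{P:transfer}. Then $\|\hat v\|_{\E}\lesssim1$ and $\|J\hat v-J_nv\|_{\mathcal{K}}\lesssim h^{1-s/2}+h^{\beta/2}\lesssim r$. As in (\ref{E:Strang}),
\[\langle w-u_n,v\rangle_{\E_n}=\big(\langle w,v\rangle_{\E_n}-\langle w,\hat v\rangle_{\E}\big)+\langle w-u,\hat v\rangle_{\E}+\langle F,J\hat v-J_nv\rangle_{\mathcal{K}}.\]
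In the first term the area integrals cancel outside $\Sigma_n$, by (\ref{E:same}), and they are $O(r)$ on $\Sigma_n$, by (\ref{E:layer}). The boundary terms differ by $O(\varepsilon_n^pr^{-2})=O(r)$, by Proposition \ref{P:consistency} applied to $P_r\varphi$, $\Tr_nv$ and $\Tr\hat v$. The second term is $O(r^{\gamma_1/2})$ and the third is $O(r)$. Thus $\|w-u_n\|_{\E_n}\lesssim r^{\gamma_1/2}$.

By (\ref{E:Lipshift}), (\ref{E:same}) and (\ref{E:layer}),
\[\|J_nw-Jw\|_{\mathcal{K}}+\|(\mathbf{1}_{\Omega_n}-\mathbf{1}_\Omega)\nabla w\|_{L^2(\R^2)}\lesssim r.\]
Proposition \ref{P:decaysuper} and the triangle inequality give the claim with $\gamma=q\gamma_1/6$. The last statement follows from Proposition \ref{P:examples}.
\end{proof}

\section{Application to elliptic, parabolic and eigenvalue problems}\label{S:Apps}

The equation $(\lambda-\mathcal{A})u=(f,g)$ is the weak formulation of the non-local Wentzell problem
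\[\lambda u-\Delta u=f\ \text{ in }\Omega,\qquad \lambda u+\partial_{\mathbf{n}}u-\mathcal{L}_\Gamma u=g\ \text{ on }\Gamma,\]
and the semigroup $e^{t\mathcal{A}}$ solves the heat equation with the corresponding dynamical boundary condition. The next theorem makes the stability results \cite[Theorems 9.1 and 9.2]{CHL} quantitative and uniform in the data. Let $\lambda_m$ and $\lambda_{m,n}$, $m\ge1$, be the min-max values of $\E$ and $\E_n$.

\begin{theorem}\label{T:apps}
Suppose that Assumptions \ref{A:mesh} and \ref{A:Jordan} hold, with $\alpha$ as in (\ref{E:alpha}) and kernels as in Examples \ref{Ex:kernels}. There is $\gamma>0$ such that the following estimates hold, with operator norms taken on $\mathcal{K}$.
\begin{enumerate}
\item[(i)] For $\lambda>0$ we have $\|J_n(\lambda-\mathcal{A}_n)^{-1}J_n^\ast-J(\lambda-\mathcal{A})^{-1}J^\ast\|\lesssim\max(1,\lambda^{-2})\,h_n^\gamma$.
\item[(ii)] For $t>0$ we have $\|J_ne^{t\mathcal{A}_n}J_n^\ast-Je^{t\mathcal{A}}J^\ast\|\lesssim t^{-1}e^t\,h_n^\gamma$.
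\item[(iii)] We have $\sup_{m\ge1}|(1+\lambda_{m,n})^{-1}-(1+\lambda_m)^{-1}|\lesssim h_n^\gamma$.
\end{enumerate}
The analogous estimates for $\Q_n$ and $\Q$ hold without Assumption \ref{A:Jordan}.
\end{theorem}

\begin{proof}
We use the notation of Appendix \ref{S:Notions}. Theorem \ref{T:super}, respectively Corollary \ref{C:boundary}, bounds $\|\mathbf{R}_n(1)-\mathbf{R}(1)\|$ by a constant times a power of $h_n$. For $z=\lambda>0$ the outer factors in (\ref{E:identity}) have norm at most $\max(1,\lambda^{-1})$, which gives (i). The difference in (ii) equals
\[\frac1{2\pi i}\int e^{tz}(\mathbf{R}_n(z)-\mathbf{R}(z))\,dz,\]
taken along the rays $\arg(z-1)=\pm3\pi/4$. On these rays the outer factors have norm at most $1+\sqrt2$, and $\int|e^{tz}||dz|\lesssim e^t/t$. Item (iii) follows from (\ref{E:minmax}).
\end{proof}

\appendix

\section{Notions of convergence}\label{S:Notions}

Let $L$ and $L_n$ be non-positive self-adjoint operators on infinite-dimensional Hilbert spaces $H$ and $H_n$. Let $J$ and $J_n$ be isometries of these spaces into a common Hilbert space; for the boundary forms $J$ is the identity and $J_n=U_n$. For $z\in\mathbb{C}\setminus(-\infty,0]$ put $\mathbf{R}(z):=J(z-L)^{-1}J^\ast$ and $\mathbf{R}_n(z):=J_n(z-L_n)^{-1}J_n^\ast$. Both families satisfy the resolvent equation, and therefore
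\begin{equation}\label{E:identity}
\mathbf{R}_n(z)-\mathbf{R}(z)=\big(1+(1-z)\mathbf{R}_n(z)\big)\big(\mathbf{R}_n(1)-\mathbf{R}(1)\big)\big(1+(1-z)\mathbf{R}(z)\big).
\end{equation}
For real $z\ge1$ the outer factors are contractions. If $\lambda_m$ and $\lambda_{m,n}$ are the min-max values of $-L$ and $-L_n$, then the min-max principle for $\mathbf{R}(1)$ and $\mathbf{R}_n(1)$ gives
\begin{equation}\label{E:minmax}
|(1+\lambda_{m,n})^{-1}-(1+\lambda_m)^{-1}|\le\|\mathbf{R}_n(1)-\mathbf{R}(1)\|,\qquad m\ge1.
\end{equation}

The identification maps $\Psi_n$ of \cite[Lemmas 3.3 and 8.1]{CHL} extend a function from a dense subspace of $H$ to the plane and restrict it to the approximating set. By (\ref{E:tube}), (\ref{E:Lipshift}) and (\ref{E:same}) they satisfy $J_n\Psi_nu\to Ju$. Hence $u_n\to u$ strongly in the sense of Kuwae and Shioya if and only if $J_nu_n\to Ju$. By \cite[Theorem 2.4]{KS}, the KS-generalized Mosco convergence of the forms is equivalent to the requirement that, for each $\lambda>0$, the resolvents carry strongly convergent sequences to strongly convergent sequences with the corresponding limit. In the present notation this says that $\mathbf{R}_n(\lambda)Jf\to\mathbf{R}(\lambda)Jf$ for all $f\in H$ and $\lambda>0$. By (\ref{E:identity}) it follows from $\|\mathbf{R}_n(1)-\mathbf{R}(1)\|\to0$.

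\end{document}
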